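# Size of Three-Dimensional Anderson-Localized States in Variable Scale Speckle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove how the axial size of a non-interacting gas in three-dimensional repulsive speckle depends on the correlation length, without assuming weak scattering. An uncertainty relation for motion along optical vortex lines shows that the gas spreads over at least a fixed fraction of the axial correlation length $\zeta_z$, however strong the disorder. For strong disorder and low energy we prove a matching upper bound: the root-mean-square displacement is comparable to $\min(v\tau,\zeta_z)$, where $v$ is the atomic speed and $\tau$ the hold time. This law holds for monochromatic speckle up to stretched-exponentially long times, and for finite-range speckle at all times. The size is therefore linear in the geometric mean correlation length when the speckle is magnified uniformly, but grows as its $3/2$ power when an aperture is closed.

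---

A wave in a sufficiently disordered medium can stop spreading altogether [1]. Several experiments have pursued this Anderson localization with ultracold atoms in 3D optical speckle [2–4]. The mobility edge has now been measured directly [5], in agreement with numerical work [6,7].

Less is known about the size of the localized states. McGehee *et al.* [8] varied the correlation lengths with an aperture. They found that the axial root-mean-square (RMS) size of the gas scales as $\bar\zeta^{\,1.22\pm0.06}$, where $\bar\zeta=(\zeta_x^2\zeta_z)^{1/3}$, and compared this with the linear law of weak scattering theory [9]. The magnitude disagrees with self-consistent theory [10], and slow diffusion has been proposed as an alternative explanation [11]. Recent modeling of localized profiles still uses self-consistent theory with fitted parameters [5,12]. Rigorous localization is known for Gaussian-distributed potentials [13], but we know of no rigorous scaling law for the size of states in speckle. In this work, we prove one.

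We consider atoms of mass $m$ in the potential $V=\Delta|\varphi(x/\zeta_x,y/\zeta_x,z/\zeta_z)|^2$. Here $\varphi$ is a fixed smooth, stationary, circular complex Gaussian field whose covariance $K$ has $K(0)=1$. We assume that

(i) the covariance matrix of $(\varphi,\nabla\varphi)$ at one point is nonsingular;

(ii) $K$ and each of its derivatives are $O(|\mathbf r|^{-\gamma})$ for some $\gamma>0$.

These conditions cover the Gaussian autocorrelation used in Ref. [8]. They also cover monochromatic speckle from a circular aperture, including its long-range correlations. We call the speckle *finite-range* if $\varphi$ is white noise convolved with a smooth, compactly supported function. Define

$$E_x=\frac{\hbar^2}{2m\zeta_x^2},\qquad g=\frac{\Delta}{E_x},\qquad \theta=\frac{\zeta_x}{\zeta_z},\qquad E_v=\sqrt{\Delta E_x}.$$

The energy $E_v$ sets the zero-point energy of an atom bound to a line of zero intensity. We allow any aspect ratio with $(1+g)^{-1}\le\theta\le1$.

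The gas occupies a large hard-walled box $\Lambda$ with real eigenstates $\psi_n$ and energies $E_n$. Their weights are $f_n=e^{-E_n/k_BT}$ for $E_n\le E_*$, and zero otherwise. This includes a Fermi sea ($T=\infty$), a thermal gas ($E_*=\infty$), and the part of a thermal gas below a mobility edge. We put $E=\min(k_BT,E_*)<\infty$ and $v=\sqrt{2E/m}$. With $\mathbb E$ the disorder average, we define

$$\sigma^2=\frac{\mathbb E\sum_n f_n\int_0^\infty\frac{dt}{\tau}e^{-t/\tau}\|[z(t)-z]\psi_n\|^2}{\mathbb E\sum_nf_n},\qquad \xi^2=\frac{\mathbb E\sum_nf_n\,\mathrm{Var}_{\psi_n}(z)}{\mathbb E\sum_nf_n}.\tag{1}$$

Thus $\sigma$ is the RMS axial displacement on the time scale $\tau$, excluding the initial width of the cloud. The length $\xi$ is the thermally averaged second-moment localization length (cf. Ref. [14]). Always $\sigma\le2\xi$.

Below, $c$ and $C$ are positive constants that depend only on the law of $\varphi$ and on a parameter $\varepsilon\in(0,1]$. The symbol $\asymp$ means equality up to such constants. The results hold for all sufficiently large boxes, uniformly in $\tau$.

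**Theorem 1.** *For every $\Delta>0$ and every $E\ge\varepsilon\max(E_x,E_v)$,*

$$\sigma\ge c\,\min\{v\tau,\ \zeta_z\max(1,E/\Delta)\}.\tag{2}$$

**Theorem 2.** *There are $\varepsilon_0,g_0>0$, depending only on the law of $\varphi$, with the following property. If $g\ge g_0$ and $\varepsilon E_v\le E\le E_*\le\varepsilon_0E_v$, then*

$$\sigma\asymp\min(v\tau,\zeta_z)\tag{3}$$

*for $\tau\le(\hbar/E_x)\exp(cg^{1/4})$. For finite-range speckle, Eq. (3) holds for all $\tau$, and $\xi\asymp\zeta_z$.*

The Heisenberg relation gives only $\xi\gtrsim\hbar/\sqrt{mE}$. At $E\sim E_v$ this is the oscillator length $\zeta_xg^{-1/4}$, which would be the size of a state in an isolated minimum. The true size is larger by the unbounded factor $g^{1/4}/\theta$. The reason is that the zeros of a complex field in 3D are lines, with tangent vector [15]

$$\mathbf X=\nabla\,\mathrm{Re}\,\varphi\times\nabla\,\mathrm{Im}\,\varphi,\qquad \mathbf X\cdot\nabla V=0.\tag{4}$$

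These lines, and the very low classical percolation threshold of speckle, are well known [2,16]. We use them through the fact that the generator of motion along $\mathbf X$ commutes with $V$ exactly, at any $\Delta$.

To exploit this, we measure $x,y$ in units of $\zeta_x$, $z$ in units of $\zeta_z$, energy in units of $E_x$, and time in units of $\hbar/E_x$. Then

$$H=\mathbf p^2+g|\varphi|^2,\qquad \mathbf p=-i(\partial_x,\partial_y,\theta\partial_z),$$

and $v\tau$ becomes $2\theta\sqrt E\,\tau$. Let $\sum'$ run over $E_n\le E$, and put $\omega=E_m-E_n$. The summed mean-square displacement of these states is

$$\mathcal M={\sum_n}'\sum_m 2z_{mn}^2\frac{\omega^2\tau^2}{1+\omega^2\tau^2}.$$

Take a smooth vector field $\mathbf Y$, compactly supported in $\Lambda$, with $0\le Y_z\le1$. The operator $D=\mathbf Y\cdot\nabla+\frac12\nabla\cdot\mathbf Y$ is antisymmetric and satisfies $[D,z]=Y_z$. With $\Phi_n=\max(1-E_n/E,0)$,

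$$\Omega\equiv\sum_n\Phi_n^2\langle\psi_n,Y_z\psi_n\rangle=\sum_{n,m}(\Phi_n^2-\Phi_m^2)D_{nm}z_{mn}\le2{\sum_n}'\sum_m|\Phi_n-\Phi_m||D_{mn}||z_{mn}|.$$

For $E_n\le E$ we have $|\Phi_n-\Phi_m|\le|\omega|/\max(E,E_m)$. The Cauchy–Schwarz inequality then gives

$$\Omega^2\le2\mathcal M\mathcal R,\qquad \mathcal R={\sum_n}'\left[\frac2E\big\|(H+E)^{-1/2}[H,D]\psi_n\big\|^2+\frac{\|D\psi_n\|^2}{E^2\tau^2}\right].\tag{5}$$

Equation (5) is a finite-time version of the skew-information uncertainty relation [17], and a relative of Bogoliubov's inequality [18]. The new ingredient is the choice of $\mathbf Y$ parallel to $\mathbf X$. The potential then drops out of $[H,D]$, and both $\Omega$ and (at long times) $\mathcal R$ are of the order of the number of states. This forces $\sigma\ge c\zeta_z$.

The upper bound has a different origin. The transverse zero-point energy varies along a vortex line and forms barriers where the classical potential vanishes, as in Simon's valley potentials [19]. Below $\varepsilon_0E_v$, these barriers confine atoms to wells whose axial extent is of order $\zeta_z$. At infinite time, resonant tunneling between wells must also be controlled. We do this by multiscale analysis [20], with estimates uniform in $g$ and $\theta$. Complete proofs are given in the Supplemental Material.

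The theorems identify $\zeta_z$, rather than $\bar\zeta$, as the length that controls the axial size. Under uniform magnification, Eq. (3) gives a saturated size linear in $\bar\zeta$. Closing an aperture in the paraxial regime leaves $\varphi$ fixed but makes $\zeta_z\propto\zeta_x^2$, so that

$$\sigma\asymp\zeta_z\propto\bar\zeta^{\,3/2}.$$

By Theorem 1, an exponent below $3/2$ for the saturated size at fixed $T$ and $\Delta$ can hold only over a limited range of apertures. This conclusion does not require knowing the mobility edge, provided that $E_*\ge\varepsilon E_v$. The parameters of Ref. [8] give $g\approx13$–$120$, $\theta\approx0.19$–$0.05$ and $E_v/k_B\approx60$–$20$ nK. At $T=174$ nK, the thermal gas satisfies the hypothesis of Theorem 1.

Our constants are not optimized, and we neglect the envelope of the speckle beam. The upper bound concerns only energies below $\varepsilon_0E_v$, which hold a small part of the gas in Ref. [8]. It does not explain the measured sizes, which are tens of $\zeta_z$. Extending it toward the mobility edge, and to infinite times for monochromatic speckle, remains open here. Energy-resolved loading [5] into a strong speckle could test Eq. (3) directly.

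---

# Supplemental Material

We use the scaled units of the main text, in which $\Lambda$ is a cube of side $L$. Eigenfunctions are extended by zero outside $\Lambda$. The $L^2$ norm over a set $S$ is $\|\cdot\|_S$, and $Q$ denotes a unit cube of the integer grid.

## I. Speckle Autocorrelation and Number of States

For paraxial monochromatic speckle,

$$K(\mathbf r)=\int_0^1 I(s)J_0(sr_\perp)e^{-is^2z/2}\,s\,ds,$$

with a smooth positive pupil intensity $I$. The spectrum lies on a paraboloid and in no plane, which gives (i). The Bessel bound gives $|K|\le Cr_\perp^{-1/2}$, and integration by parts gives $|K|\le C(1+r_\perp)/|z|$. Hence $K=O(|\mathbf r|^{-1/3})$. The spectrum is compact, so each derivative of $K$ is a convolution of $K$ with a Schwartz function. This gives (ii).

The Feynman–Kac formula and Jensen's inequality imply

$$\sum_ne^{-E_n/E}\psi_n(\mathbf r)^2\le C\theta^{-1}E^{3/2}\big\langle e^{-V(\mathbf r+\mathbf s)/E}\big\rangle_{\mathbf s}.\tag{S1}$$

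Here $\mathbf s$ is the position of a free Brownian bridge at a uniformly random time. Since $\mathbb E\,e^{-V/E}=E/(E+g)$,

$$\mathbb E\sum_ne^{-E_n/E}\le C\nu(E)L^3,\qquad \nu(E)\equiv\frac{E^{5/2}}{\theta(E+g)}.\tag{S2}$$

Let $N_Q=\sum_n'\|\psi_n\|_Q^2$. For $a=g/E$, Gaussian integration gives

$$\mathbb E\,e^{-a|\varphi(\mathbf r)|^2-a|\varphi(0)|^2}\le\frac{1}{a^2(1-|K(\mathbf r)|^2)}.$$

Moreover $1-|K|^2\ge c\min(|\mathbf r|^2,1)$. Near the origin this follows from (i). Elsewhere it follows from (ii), because $|K(\mathbf r)|=1$ would force $|K(j\mathbf r)|=1$ for all integers $j$. Since $|\mathbf r|^{-2}$ is locally integrable, Minkowski's inequality applied to (S1) yields

$$(\mathbb EN_Q^2)^{1/2}\le C\nu(E)\qquad(E\le g).\tag{S3}$$

The weights satisfy $f_n\le e^{1-E_n/E}$, and $f_n\ge e^{-1}$ for $E_n\le E$. By (S2), Theorem 1 therefore follows from

$$\mathbb E\mathcal M\ge c\,\nu(E)L^3\min\{\theta^2E\tau^2,\ \max(1,E^2/g^2)\}.\tag{S4}$$

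We will also show that $\mathbb E\Omega\ge c\nu(E)L^3$. As $\Omega\le\sum'1$, the denominators in Eq. (1) are then $\asymp\nu(E)L^3$.

## II. Tunneling Estimate

We use a standard Agmon bound [21]. Let $\psi$ be an eigenfunction with energy $E'$. Suppose that $\langle\chi,H\chi\rangle\ge(E'+\mu^2)\|\chi\|^2$ for all $\chi\in H_0^1(\Lambda)$ supported in an open set $U$. If $U$ contains the $s$-neighborhood of $S$, then

$$\|\psi\|_S+\|\mathbf p\psi\|_S\le C_s(1+\sqrt{E'})\,e^{-\mu s/4}\|\psi\|_U.\tag{S5}$$

To prove this, note that for real Lipschitz $w$,

$$\langle w\psi,(H-E')w\psi\rangle=\|(\mathbf pw)\psi\|^2\le\||\nabla w|\psi\|^2.$$

Let $S'$ be the $s/4$-neighborhood of $S$. Choose $w=e^{\mu d/2}-1$, with $d=\max(s/2-\mathrm{dist}(\cdot,S'),0)$. Then $\mu\|w\psi\|\le\frac\mu2(\|w\psi\|+\|\psi\|_U)$, which gives $\|\psi\|_{S'}\le2e^{-\mu s/4}\|\psi\|_U$. Next choose $w$ equal to 1 on $S$ and to 0 outside $S'$. Using only $V\ge0$, we get

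$$\|\mathbf p\psi\|_S\le C_s(1+\sqrt{E'})\|\psi\|_{S'}.\tag{S6}$$

Together these prove (S5).

## III. Lower Bound on the Size

**The commutator.** Write $\mathbf p^2=-\sum_j\lambda_j\partial_j^2$ with $\lambda=(1,1,\theta^2)$, and put $Y'=\nabla\cdot\mathbf Y$. The antisymmetry of $D$ gives

$$\begin{aligned}\langle\chi,[H,D]\psi\rangle={}&\sum_{j,k}\lambda_j\big[\langle\partial_j\chi,(\partial_jY_k)\partial_k\psi\rangle+\langle\partial_k\chi,(\partial_jY_k)\partial_j\psi\rangle\big]\\&+\tfrac12\sum_j\lambda_j\big[\langle\partial_j\chi,(\partial_jY')\psi\rangle+\langle\chi,(\partial_jY')\partial_j\psi\rangle\big]-\langle\chi,(\mathbf Y\cdot\nabla V)\psi\rangle.\end{aligned}$$

When derivatives are expressed through $\mathbf p$, the $(j,k)$ term carries a factor $\sqrt{\lambda_j/\lambda_k}$. This factor is at most 1, except in the terms containing $\nabla_\perp Y_z$, where it equals $1/\theta$.

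Let $b=\sup(|\nabla\mathbf Y|+|\nabla^2\mathbf Y|)$, where $\nabla^2\mathbf Y$ collects all second derivatives. Suppose that $|\mathbf Y|,b\le C$. We take the supremum over $\langle\chi,(H+E)\chi\rangle\le1$ and use $\|\mathbf p\psi_n\|^2\le E$ and $E\ge\varepsilon$. The result is

$$\mathcal R\le C{\sum_n}'\left[b^2+\frac{\||\nabla_\perp Y_z|\,\mathbf p\psi_n\|^2}{\theta^2E}+\frac{\|(\mathbf Y\cdot\nabla V)\psi_n\|^2}{E^2}+\frac1{\theta^2E\tau^2}\right].\tag{S7}$$

**Trial states.** Suppose that $Y_z=1$ and $V\le E/4$ on $J$ disjoint cubes of side $\ell$, where $\ell^2E\ge12\pi^2$. Each cube has at least $c\theta^{-1}\ell^3E^{3/2}$ Dirichlet modes with kinetic energy at most $E/4$. The projector $\Pi$ onto all these modes satisfies $\Pi\le Y_z$. Each mode has mean energy at most $E/2$, so by convexity its expectation of $\max(1-H/E,0)^2$ is at least $1/4$. Hence

$$\Omega\ge\tfrac14\,\mathrm{rank}\,\Pi\ge cJ\theta^{-1}\ell^3E^{3/2}.\tag{S8}$$

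**Vortex tubes.** Put $\kappa=\varepsilon/40$ and $\mathbf e=(1,i,0)$. For $\mathbf a\in\mathbb Z^3$, consider the cylinder of radius and half-height $2r_0$ about $\mathbf a$. Call $\mathbf a$ a *tube site* if this cylinder lies in $\Lambda$ and

- $|\varphi(\mathbf a)|\le\kappa r_0/100$;
- $|\nabla\varphi-\kappa\mathbf e|\le\kappa/100$ throughout the cylinder;
- all second and third derivatives of $\varphi$ are at most $A_1$ there.

We can fix $A_1$ and $r_0\le1/10$ so that these conditions have positive probability, independent of $g$ and $\theta$. Indeed, $\varphi$ is the sum of a smooth function linear in $(\varphi(\mathbf a),\nabla\varphi(\mathbf a))$ and an independent remainder. Choose $A_1$ so that, with probability at least $1/2$, the third condition holds in the unit ball for all such data of size at most 1. Then choose $r_0\ll\kappa/A_1$. By (i), the data fall in the required neighborhood of $(0,\kappa\mathbf e)$ with positive probability.

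In coordinates centered at a tube site, we have throughout the cylinder

$$X_z\ge\kappa^2/2,\qquad|\varphi-\kappa(x+iy)|\le\kappa r_0/25.\tag{S9}$$

Set $\delta_1=\kappa^2r_0^2/50$. We treat two ranges of energy.

**Energies $E\le\delta_1g$.** Let $h$ be a smooth cutoff with values in $[0,1]$, equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Around each tube site define

$$\mathbf Y=h(r_\perp/r_0)\,h(|z|/r_0)\,\mathbf X/X_z,$$

and put $\mathbf Y=0$ elsewhere. Then $|\mathbf Y|,b\le C$ and $\mathbf Y\cdot\nabla V=0$.

The gradient $\nabla_\perp Y_z$ is supported where $r_0/2\le r_\perp\le r_0$ and $|z|\le r_0$. On the $r_0/4$-neighborhood of this set, (S9) gives $|\varphi|\ge\kappa r_0/5$, so $V\ge2\delta_1g$. By (S5), the second term in (S7) is at most $C(1+g)^2e^{-c\sqrt g}\le C$. Therefore

$$\mathbb E\mathcal R\le C\nu(E)L^3\big[1+(\theta^2E\tau^2)^{-1}\big].$$

At each height $|z|\le r_0/4$, the map $x+iy\mapsto x+iy-\varphi/\kappa$ sends the disk of radius $r_0/25$ into itself. By Brouwer's theorem, $\varphi$ has a zero in that disk.

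Choose $\ell^2=E/(8g\kappa^2)$. Then $\ell\le r_0/4$, and $E\ge\varepsilon\sqrt g$ gives $\ell^2E\ge200$. Each tube contains at least $r_0/2\ell$ disjoint cubes of side $\ell$ centered on zeros. On these cubes $Y_z=1$ and $V\le2g\kappa^2\ell^2=E/4$. Equation (S8) gives

$$\mathbb E\Omega\ge cL^3\theta^{-1}\ell^2E^{3/2}\ge c\nu(E)L^3.$$

Equation (5) implies $(\mathbb E\Omega)^2\le2\,\mathbb E\mathcal M\,\mathbb E\mathcal R$, and (S4) follows.

**Energies $E>\delta_1g$.** Now $\nu(E)\asymp\theta^{-1}E^{3/2}$. Take $\mathbf Y$ to be $\hat{\mathbf z}$ times a cutoff that varies on the scale $L$ and equals 1 on the central cube of side $L/2$. The first two terms in (S7) are $O((\theta L)^{-2})$. By (S1), the sum of the third terms has mean at most $C\nu(E)L^3g^2/E^2$. For large $L$, therefore,

$$\mathbb E\mathcal R\le C\nu(E)L^3\big[g^2/E^2+(\theta^2E\tau^2)^{-1}\big].$$

Choose $\ell^2=12\pi^2/E\le12\pi^2/\varepsilon$. A centered Gaussian measure gives positive mass to every ball about zero. Hence $|\varphi|^2\le\delta_1/4$ on a given cube of side $\ell$ with probability at least $c$. Equation (S8) again gives $\mathbb E\Omega\ge c\nu(E)L^3$, and (S4) follows. This proves Theorem 1.

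## IV. Barriers and Wells

For a large constant $A$, put $\delta=A^{-4}$ and $\varepsilon_0=\delta^2/8A$. Define the set of wells

$$\mathcal W=\{|\nabla_\perp\varphi|\le\delta\}\cup\{|\nabla\varphi|\ge A\}\cup\{|\mathrm{Hess}\,\varphi|\ge A\}.$$

Under the hypotheses of Theorem 2, $f_n$ vanishes above $\varepsilon_0\sqrt g$, and $\varepsilon_0\sqrt g\le CE$. It therefore suffices to bound sums over $E_n\le\varepsilon_0\sqrt g$. From now on we set $E=\varepsilon_0\sqrt g$ and take $g$ large.

**Zero-point barrier.** Let $\mathbf F=(\sqrt g/2A)\,\mathrm{Re}(\bar\varphi\nabla_\perp\varphi)$. Expanding $\|(\nabla_\perp+\mathbf F)\chi\|^2\ge0$ shows that $H\ge V+\nabla_\perp\cdot\mathbf F-|\mathbf F|^2$. Outside $\mathcal W$, the right side is at least

$$\tfrac34g|\varphi|^2-\sqrt g\,|\varphi|+\frac{\sqrt g\,\delta^2}{2A}\ge4E-\tfrac13\ge2E.\tag{S10}$$

Thus (S5) applies away from $\mathcal W$, with $\mu=\sqrt E$, to every state with $E_n\le E$.

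**The wells are small.** Let $\mathcal U$ be the open 3-neighborhood of $\mathcal W$. Let $d_Q$ be the largest diameter of a component of $\mathcal U$ that meets $Q$, or 0 if there is none. Diameters and the distances below are in the maximum norm. We show that, for large $A$,

$$\mathbb E\,d_Q^4\le C.\tag{S11}$$

To handle long-range correlations we use the tree embedding of Ref. [22]. Fix an integer $\Theta\ge64$ and put $R_k=\Theta^k$. A 0-*pattern* at $\mathbf u\in\mathbb Z^3$ is the point $\mathbf u$. A $k$-*pattern* at $\mathbf u\in R_k\mathbb Z^3$ is the union of two $(k-1)$-patterns at points of $R_{k-1}\mathbb Z^3$ that lie within $2R_k$ of $\mathbf u$ and at least $R_k/2$ apart. There are at most $(5\Theta)^{6\cdot2^k}$ such patterns at $\mathbf u$. Their points lie within $3R_k$ of $\mathbf u$, so their two halves are at least $R_k/4$ apart.

Suppose a connected set of diameter greater than $4R_k$ has a point within $R_k$ of $\mathbf u$. It then contains points at distances $R_k$ and $7R_k/4$ from $\mathbf u$. Rounding these to $R_{k-1}\mathbb Z^3$ and iterating produces a $k$-pattern whose points all lie within distance 1 of the set. If the set is a component of $\mathcal U$, the cubes of half-side 4 about these $2^k$ points all meet $\mathcal W$.

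By (ii), the covariances between the derivatives of $\varphi$ (up to order 4) in one such cube and in all the others sum to at most $C\sum_{l\ge1}2^l\Theta^{-\gamma l}$. We fix $\Theta$ so that this is small. Among the cubes, at least $j=\lceil2^k/2\rceil$ are of one of two types.

*First type: $|\nabla\varphi|$ or $|\mathrm{Hess}\,\varphi|$ reaches $A$ in the cube.* By Sobolev's inequality, the $H^4$ norm of $\varphi$ on the cube is at least $cA$. On $j$ given cubes, the covariance operator in $H^4$ has trace at most $Cj$ and, by Schur's test, norm at most $C$. Hence $\mathbb E\exp(c\|\varphi\|_{H^4}^2)\le e^{Cj}$. The probability that all $j$ cubes are of this type is at most $(Ce^{-cA^2})^j$.

*Second type: all remaining cubes that meet $\mathcal W$.* Such a cube contains a point with $|\nabla_\perp\varphi|\le2\delta$ on a fixed grid of $C(A/\delta)^3$ points. For one grid point in each of $j$ cubes, the covariance matrix of $\nabla_\perp\varphi$ is bounded below, by (i) and the choice of $\Theta$. The joint density is therefore at most $C^j$. Each point imposes four real conditions, so the probability is at most $[C(A/\delta)^3\delta^4]^j=(C/A)^j$.

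Summing over subsets of cubes, a given pattern has all its cubes meeting $\mathcal W$ with probability at most $(CA^{-1/2})^{2^k}$. For large $A$, it follows that $\mathbb P(d_Q>4R_k)\le2^{-2^k}$. This proves (S11). The case $k=0$ also shows that

$$\mathbb P(Q\text{ meets }\mathcal W)\le CA^{-1/2}.\tag{S12}$$

## V. Upper Bound at Finite Times

Since $\dot z=2\theta p_z$ and $\|\mathbf p\psi_n\|^2\le E$, we have $\|[z(t)-z]\psi_n\|\le2\theta\sqrt E\,t$. This gives $\sigma\le Cv\tau$.

For the other bound, we replace $z$ by a coordinate that is constant on each well. Take a smooth $w$ with values in $[0,1]$ and bounded derivatives, equal to 1 within distance 1 of $\mathcal W$ and to 0 beyond distance 2. On each component $\Gamma$ of $\mathcal U$, set $Z=z-w\,(z-z_\Gamma)$, where $z_\Gamma$ is the height of a point of $\Gamma$. Set $Z=z$ elsewhere.

On $Q$, the difference $Z-z$ and its first two derivatives are at most $C(1+d_Q)$. Within distance 1 of $\mathcal W$, $\nabla Z=0$. Hence (S5) and (S10) give

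$$\|[H,Z]\psi_n\|_Q\le C(1+d_Q)\,e^{-cg^{1/4}}\|\psi_n\|_{Q^*},$$

where $Q^*$ is the union of $Q$ and its 26 neighbors. For an eigenstate,

$$\|[z(t)-z]\psi_n\|\le2\|(z-Z)\psi_n\|+t\,\|[H,Z]\psi_n\|.$$

We square and sum over $n$ and $Q$. The Cauchy–Schwarz inequality, with (S3) and (S11), then gives

$$\mathbb E\mathcal M\le C\nu(E)L^3\big(1+\tau^2e^{-2cg^{1/4}}\big).$$

Together with Theorem 1, this proves the first part of Theorem 2.

## VI. Probability of a Resonance

We now assume finite-range speckle. Choose an even integer $L_0$ so that the restrictions of $\varphi$ to sets more than $L_0$ apart are independent. For a cube $B$ of half-side $R\ge1$, let $H_B$ be the Dirichlet operator on $B\cap\Lambda$. For $E'\le E+1$ and $0<\eta\le1$, we prove the Wegner-type estimate [23]

$$\mathbb P\big(\mathrm{dist}(E',\mathrm{spec}\,H_B)\le\eta\big)\le(gR)^C\eta^{4/21}.\tag{S13}$$

Since $V\ge0$, the operator $H_B$ has at most $N_B=(gR)^C$ eigenvalues below $g$. For a corresponding normalized eigenfunction, Sobolev's inequality gives $\|\psi\|_6\le C\sqrt g/\theta$. Put $J_B=\int_B|\varphi|^{-1}$, whose mean is $\sqrt\pi\,|B|$. Hölder's inequality gives $1\le\|\varphi\psi\|^{1/2}\|\psi\|_6^{3/2}J_B^{1/2}$, so

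$$\|\varphi\psi\|\ge(gR)^{-C}/J_B.\tag{S14}$$

Cover the $L_0$-neighborhood of $B$ by $J\le CR^3\ell^{-3}$ cells of side $\ell\le1$. Project the white noise onto functions that are constant on these cells. This splits the field into independent parts, $\varphi=\varphi_1+\varphi_2$, with $\varphi_1$ linear in a standard Gaussian vector $\mathbf q\in\mathbb C^J$. On $B$, the field $\varphi_2$ and its first two derivatives have variance at most $C\ell^2$. Sobolev's inequality gives $\mathbb E\sup_B|\varphi_2|^2\le CR^3\ell^2$.

Let $\Psi$ be smooth and nondecreasing, equal to $-1$ below $E'-2\eta$ and to $0$ above $E'+2\eta$. Choose it with $\Psi'\le1/\eta$ everywhere and $\Psi'\ge1/4\eta$ within $\eta$ of $E'$. Under the scaling $\mathbf q\to e^s\mathbf q$, the potential has derivative at $s=0$

$$\dot V=2g\,\mathrm{Re}(\bar\varphi\varphi_1)\ge g\big(|\varphi|^2-|\varphi_2|^2\big).$$

Gaussian integration by parts in $\mathbf q$ gives

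$$\mathbb E\,\mathrm{tr}[\Psi'(H_B)\dot V]=\mathbb E\big[(2|\mathbf q|^2-2J)\,\mathrm{tr}\,\Psi(H_B)\big]\le2\sqrt J\,N_B.$$

Let $\mathbb 1$ be the indicator of the event in (S13). Combining the last two displays with (S14),

$$\mathbb E[\mathbb 1\,J_B^{-2}]\le(gR)^C\big(\eta\,\ell^{-3/2}+\ell^2\big).$$

Choose $\ell=\eta^{2/7}$. Hölder's inequality, $\mathbb E\mathbb 1\le(\mathbb E[\mathbb 1J_B^{-2}])^{1/3}(\mathbb EJ_B)^{2/3}$, now gives (S13).

## VII. Upper Bound at All Times

We follow the variable-energy scheme of Ref. [20], keeping track of $g$. Distances are in the maximum norm.

Put $L_k=200^kL_0$ and $\eta_k=(gL_k)^{-s}$, with $s$ a large constant. A $k$-*box* has half-side $L_k$ and center in $L_k\mathbb Z^3$. Its *core* is the concentric cube of half-side $L_k/2$, so the cores tile space. Two $k$-boxes are *separated* if their centers are at least $5L_k$ apart.

For $E'\in[0,E]$, call a 0-box *bad* if it meets $\mathcal W$. Call a $(k+1)$-box $B$ *bad* if either

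- it is *resonant*, meaning that $\mathrm{dist}(E',\mathrm{spec}\,H_B)\le\eta_{k+1}$; or
- it contains four pairwise separated bad $k$-boxes.

These conditions depend only on $\varphi$ in the box. A box that is not bad is *good*.

**Decay in good boxes.** Let $\psi$ be an eigenfunction of $H$ with energy $E'$. We claim that for every good $k$-box $B$,

$$\|\psi\|_{\mathrm{core}}\le\alpha_k\|\psi\|_B,\qquad\alpha_k=\exp\big[-cg^{1/4}(3/2)^k\big].\tag{S15}$$

For $k=0$, this follows from (S5) and (S10).

Now let $B$ be a good $(k+1)$-box, with coordinates centered on it. A maximal separated family of bad $k$-boxes in $B$ has at most three members. The centers $\mathbf a$ of all bad $k$-boxes in $B$ therefore give at most 27 values of the integer $|\mathbf a|/L_k$. Hence there is a $j$ with $103\le j\le196$ such that every $k$-box on the layers $j-1$, $j$ and $j+1$ is good.

Each box on layer $j$ is covered by 27 cores from these three layers. Applying (S15) twice gives $\|\psi\|_S\le C\alpha_k^2\|\psi\|_B$ on the shell $S=\{\,||\mathbf r|-jL_k|\le L_k/2\}$.

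Let $w$ be a smooth cutoff that falls from 1 to 0 between $|\mathbf r|=(j-\frac14)L_k$ and $(j+\frac14)L_k$. By (S6), $\|(H_B-E')w\psi\|\le C\sqrt g\,\|\psi\|_S$. Since $B$ is not resonant,

$$\|\psi\|_{\mathrm{core}}\le\|w\psi\|\le C\sqrt g\,(gL_{k+1})^s\alpha_k^2\|\psi\|_B\le\alpha_{k+1}\|\psi\|_B.$$

The last inequality holds for all $k$ once $g\ge g_0$. This proves (S15).

**Probability of two bad boxes.** Let $p_k$ be the supremum, over separated pairs of $k$-boxes, of the probability that both are bad at some common $E'\in[0,E]$.

If two separated $(k+1)$-boxes are both resonant, one has an eigenvalue below $E+1$ that lies within $2\eta_{k+1}$ of the spectrum of the other. By independence, (S13) and the bound $N_B$, this has probability at most $(gL_{k+1})^{-12}$ when $s$ is large.

Otherwise, if both boxes are bad, one of them contains four separated bad $k$-boxes. These form two pairs, and the events defining $p_k$ for the two pairs are independent. Counting positions,

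$$p_{k+1}\le(gL_{k+1})^{-12}+2\cdot400^{12}\,p_k^2.$$

Put $p_*=\frac14(400\cdot200)^{-12}$. By (S12), we can fix $A$ so that $p_0\le p_*$. For $g\ge g_0$, induction then gives

$$p_k\le p_*\,200^{-12k}.\tag{S16}$$

**Size of the eigenstates.** Let the centers of two unit cubes $Q,Q'$ be a distance $d$ apart, with $6L_k\le d<6L_{k+1}$. The cubes lie in the cores of two separated $k$-boxes. Outside an event of probability $p_k$, (S15) shows that every state with $E_n\le E$ has norm at most $\alpha_k$ on $Q$ or on $Q'$. By (S3) and (S16),

$$\mathbb E{\sum_n}'\|\psi_n\|_Q^2\|\psi_n\|_{Q'}^2\le\alpha_k^2\,\mathbb E(N_Q+N_{Q'})+(p_k\,\mathbb EN_Q^2)^{1/2}\le C\nu(E)(1+d)^{-6}.$$

For $d<6L_0$, the final bound follows directly from (S3). Finally,

$$\mathrm{Var}_{\psi_n}(z)\le\sum_{Q,Q'}(1+d)^2\|\psi_n\|_Q^2\|\psi_n\|_{Q'}^2,$$

and $(1+d)^{-4}$ is summable in three dimensions. Hence $\mathbb E\sum_n'\mathrm{Var}_{\psi_n}(z)\le C\nu(E)L^3$. In physical units, this gives $\sigma\le2\xi\le C\zeta_z$ for all $\tau$.

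Theorem 1 gives the lower bound in Eq. (3) and, as $\tau\to\infty$, the bound $\xi\ge c\zeta_z$. This completes the proof of Theorem 2.
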